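\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\heading}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip\noindent}
\newcommand{\proofof}[1]{\bigskip\noindent{\bf Proof of #1.}}

\begin{document}
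\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Algebras and modules\\[1mm] beyond the monoid axiom}

\vspace{0.8cm}
\parbox{11cm}{Abstract: We find the exact hypothesis for the Schwede--Shipley
theorem on model categories of algebras and modules, and extend its conclusion
to a class of symmetric operads that includes the little cubes operads. Among
simplicial operads this class is the largest possible.

\medskip
2020 Math.\ Subj.\ Class.: primary 18N40, secondary 18M60, 55P48}
\end{center}

\section{Summary}

Schwede and Shipley proved that modules and algebras in a cofibrantly generated
monoidal model category inherit model structures, provided that all objects are
small and the monoid axiom holds [SS, Thm.~3.1]. This paper determines how far
the monoid axiom can be weakened and how far the conclusion can be extended.
The main tool is a construction which turns a factorization problem for algebras
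into one for modules over an enriched category (Proposition~\ref{linearize}).

We replace the monoid axiom by the {\em module axiom}, which asks that maps of
modules factor as a weak equivalence followed by a fibration. This is evidently
necessary for the conclusion of [SS], and Theorem~\ref{main} shows that it is
sufficient. Thus model structures for all modules force model structures for
all algebras. The module axiom is strictly weaker than the monoid axiom, even
for additive categories. On the other hand, in a pointed category whose weak
equivalences are closed under transfinite composition, the monoid axiom holds
{\em if and only if} the monoids inherit a model structure
(Theorem~\ref{converse}). Some hypothesis is needed: in general the modules and
the monoids carry no model structure at all with the underlying weak
equivalences (Theorem~\ref{none}).

We also replace monoids by algebras over any {\em split} operad
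(Theorem~\ref{operads}). This strengthens [SS] even when the monoid axiom is
kept. For example, in a simplicial monoidal model category the hypotheses of
[SS] already give model structures for algebras over the little $n$-cubes
operads and the Barratt--Eccles operad. Theorem~\ref{classification} shows that
nothing more is true. A simplicial operad has this property in all such
categories exactly when the symmetric groups act freely on the enveloping
operad of its terminal algebra.

Earlier extensions of [SS] are of three kinds. Some keep the monoid axiom and
treat cofibrant operads [Sp], non-symmetric operads and their retracts
[Ha], [Mu1], or tame and quasi-tame polynomial monads [BB], [BDW]. Others treat
more operads under further assumptions, such as a symmetric monoidal fibrant
replacement functor [BM] or symmetric h-monoidality [PS]. Finally, for monoids
without the monoid axiom [Ho1], and for general $\Sigma$-cofibrant operads
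[Sp], [WY], one obtains semi-model structures. Our splitting condition is
modelled on those of [BF], [BM, \S4] and [Hin], where a map from an operad to
its product with a second operad is used to build path objects. Here it is
combined with Day's convolution product instead.

The reader is assumed to know the basics of model categories, enriched
categories and coloured operads. Appendix~\ref{appendix} states the facts about
convolution and enveloping operads that we quote. References to [SS] follow the
numbering of the arXiv version.

\section{Monoidal model categories}\label{axioms}

A {\em monoidal model category} is a bicomplete closed symmetric monoidal
category $(\C,\wedge,\I)$ with a model structure satisfying the pushout product
axiom. No unit axiom is imposed. We write $f\pp g$ for the pushout product,
$[-,-]$ for the internal Hom, and $\emptyset$ and $*$ for the initial and
terminal objects. Unless we say otherwise, {\em every monoidal model category
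is cofibrantly generated and all its objects are small}, as in [SS, Thm.~3.1].
The generating sets are $I$ and $J$. The {\em monoid axiom} requires that all
transfinite compositions of cobase changes of maps $Z\wedge j$ be weak
equivalences, where $Z$ is any object and $j$ any acyclic cofibration.

Operads are symmetric and have a set $\Lambda$ of colours. For a string
$s=(c_1,\dots,c_n)$ of colours and a colour $c$, the object of operations is
$O(s;c)$. It carries an action of the group $\Sigma_s$ of permutations that
preserve $s$. The empty string is $()$. A map of $O$-algebras is a weak
equivalence or fibration if it is one in each colour, and $O$ is
{\em admissible} if these classes belong to a model structure. A map of
algebras is {\em anodyne} if it has the left lifting property with respect to
all fibrations. These terms apply in particular to {\em modules} over a small
$\C$-category $Q$, that is, to $\C$-functors $Q\to\C$. They are the algebras
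over an operad with unary operations only.

\begin{lemma}\label{lifting}
For an operad $O$ in $\C$ the following are equivalent.
\begin{enumerate}
\item $O$ is admissible.
\item Every map of $O$-algebras factors as a weak equivalence followed by a
fibration.
\item Every anodyne map of $O$-algebras is a weak equivalence.
\end{enumerate}
The model structure is then cofibrantly generated by the free maps on $I$ and
$J$.
\end{lemma}

\begin{proof}
Clearly (1) implies (2). If an anodyne map is factored as in (2), it is a
retract of the first factor, and this gives (3). For the rest, apply
[SS, Lemma~A.3(1), Remark~A.5] to the free $O$-algebra triple on $\C^\Lambda$,
which preserves filtered colimits.
\end{proof}

\begin{definition}
The category $\C$ satisfies the {\em module axiom} if, for every monoid $R$,
every map of left $R$-modules factors in $R$-modules as a weak equivalence
followed by a fibration. It satisfies the {\em diagram axiom} if the same holds
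for modules over every small $\C$-category.
\end{definition}

The category $\Ar(\C)$ of maps $g\colon g^0\to g^1$ in $\C$ is enriched over
$\C$ by
\[ \Map(g,h)=[g^0,h^0]\times_{[g^0,h^1]}[g^1,h^1]. \]
A map of $R$-modules is an object $g$ of $\Ar(\C)$ together with a monoid map
$R\to\Map(g,g)$. So the module axiom says that each map of $\C$ can be factored
equivariantly for its own endomorphism monoid.

The two axioms agree under the following condition.
\begin{itemize}
\item[(B)] A map $f$ is a weak equivalence whenever $f_+=f\amalg\id_*$ is one.
\end{itemize}
This holds in every pointed category, and also for simplicial sets. Call a map
$h$ of $Q$-modules {\em linked} if for any two objects $a,b$ of $Q$ there is a
morphism $h(a)\to h(b)$ in $\Ar(\C)$. No compatibility between these morphisms
is required.

\begin{lemma}\label{compare}
\begin{enumerate}
\item The monoid axiom implies the diagram axiom, which implies the module
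axiom.
\item If the module axiom holds, every linked anodyne map of modules over a
small $\C$-category is a weak equivalence.
\item If {\rm(B)} holds, the module axiom implies the diagram axiom.
\item If the diagram axiom holds, every cobase change of a map $Z\wedge j$,
with $j$ an acyclic cofibration, is a weak equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An anodyne map of $Q$-modules is a retract of a transfinite composition of
cobase changes of maps $Q(a,-)\wedge j$ with $j\in J$. Colimits of modules are
formed objectwise, so the monoid axiom makes such a map a weak equivalence.
Now use Lemma~\ref{lifting}. The second implication is the case of one object.

(2) Let $h$ be a linked map of $Q$-modules, and form $g=\coprod_a h(a)$ in
$\Ar(\C)$. Because $h$ is linked, each inclusion $i_a\colon h(a)\to g$ has a
retraction $r_a$. Put $R=\Map(g,g)$ and consider the maps
\[ Q(a,b)\longrightarrow\Map(h(a),h(b))\longrightarrow R, \]
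the second of which is $\phi\mapsto i_b\phi r_a$. They respect composition and
send the identity of $a$ to the idempotent $e_a=i_ar_a$. Hence an $R$-module
$M$ determines a $Q$-module $\rho M$, whose value at $a$ is the retract of $M$
cut out by $e_a$. The functor $\rho$ preserves weak equivalences and
fibrations, since these are closed under retracts, and $\rho(g)\cong h$. Apply
$\rho$ to a factorization of the $R$-module map $g$. This writes $h$ as a weak
equivalence followed by a fibration. If $h$ is anodyne, it is a retract of the
first factor.

(3) Let $h$ be an anodyne map of $Q$-modules, and let $h_+$ be its coproduct
with the identity of the terminal module. This is a cobase change of $h$, so it
is anodyne. It is linked by the morphisms $h(a)_+\to\id_*\to h(b)_+$. By (2)
each $h(a)_+$ is a weak equivalence, and by (B) so is each $h(a)$.

(4) Let $Q$ have objects $0$ and $1$, with $Q(0,0)=Q(1,1)=\I$, $Q(0,1)=Z$ and
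$Q(1,0)=\emptyset$. Given $j\colon A\to B$ and a map $Z\wedge A\to X$, we obtain
a map of $Q$-modules
\[ (A,X)\longrightarrow(B,\;X\cup_{Z\wedge A}Z\wedge B). \]
It is a cobase change of $Q(0,-)\wedge j$, hence anodyne, hence a weak
equivalence.
\end{proof}

\section{Model categories of algebras and modules}

We state the results here and prove them in Section~\ref{proofs}. Except in
Theorem~\ref{none}, the weak equivalences and fibrations of modules and
algebras are those of the underlying category.

\begin{theorem}\label{main}
Let $\C$ be a cofibrantly generated monoidal model category whose objects are
small. The module axiom is necessary and sufficient for the following three
statements to hold together.
\begin{enumerate}
\item For every monoid $R$, the left $R$-modules form a cofibrantly generated
model category.
\item For every commutative monoid $R$, the model category of $R$-modules is
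monoidal and satisfies the module axiom.
\item For every commutative monoid $R$, the $R$-algebras form a cofibrantly
generated model category. A cofibration of $R$-algebras is a cofibration of
$R$-modules if its source is a cofibrant $R$-module. If $\I$ is cofibrant,
cofibrant $R$-algebras are therefore cofibrant $R$-modules.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lifting}, part (1) is a reformulation of the module axiom. The
substance of the theorem is that the model structure in (3) follows from it.

To pass to operads we need a notion of free action that does not require a
cofibrant unit. Let $\K$ be a class of maps in a bicomplete category and $G$ a
finite group. A map is {\em $\K$-injective} if it has the right lifting property
with respect to $\K$. Write $\K[G]$ for the class of $G$-maps that have the left
lifting property, among $G$-objects, with respect to all $G$-maps whose
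underlying map is $\K$-injective. Three properties follow by adjointness.
\begin{itemize}
\item[(F1)] $\K[G]$ contains the free $G$-maps $G\cdot k$ for $k\in\K$. It is
closed under cobase change, transfinite composition and retracts.
\item[(F2)] Restriction to a subgroup $H$ takes $\K[G]$ into $\K[H]$. Indeed,
coinduction is a finite product on underlying maps.
\item[(F3)] A left adjoint that takes $\K$ into $\K'$ takes $\K[G]$ into
$\K'[G]$.
\end{itemize}
Let $\PP$ be the class of maps $g$ in $\C$ such that $g\pp j$ is an acyclic
cofibration whenever $j$ is one. It contains the cofibrations and
$\emptyset\to\I$; compare the pseudo-cofibrant objects of [Mu2]. Let $\Com$ be
the operad with colours $\Lambda$ all of whose entries are $\I$, and let
$O\wedge U$ denote the entrywise product of two operads.

\begin{definition}\label{split}
An operad $O$ in $\C$ is {\em split} if there are an operad $U$ with the same
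colours and operad maps $\varepsilon\colon U\to\Com$ and
$\delta\colon O\to O\wedge U$ such that
\begin{enumerate}
\item $\varepsilon\colon U(();c)\to\I$ is an isomorphism for every colour $c$;
\item $\emptyset\to U(s;c)$ lies in $\PP[\Sigma_s]$ for all $s$ and $c$;
\item $(O\wedge\varepsilon)\circ\delta$ is the identity of $O$.
\end{enumerate}
\end{definition}

There is no cofibrancy condition on $O$ itself. The symmetrization of a
non-symmetric operad is split: take $U(s;c)$ to be a coproduct of copies of
$\I$ indexed by the linear orders on the inputs, and let $\delta$ record the
order. This covers the operad $\Ass$ for monoids and all operads with only
unary operations. A $\Sigma$-cofibrant Hopf operad whose counit is an
isomorphism in arity zero is split, with $U=O$. Retracts of split operads are
split, and so is the entrywise product of a split operad with any other.

\begin{theorem}\label{operads}
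Every split operad in $\C$ is admissible if and only if $\C$ satisfies the
diagram axiom. In particular, the monoid axiom implies that every split operad
is admissible.
\end{theorem}

We call $\C$ {\em simplicial} if it comes with a strong symmetric monoidal left
adjoint $|-|$ from simplicial sets, such that the tensors $|K|\wedge X$ make it
a simplicial model category. A simplicial operad $O$ then gives an operad $|O|$
in $\C$. Let $O_*$ be the enveloping operad of the terminal $O$-algebra in
simplicial sets.

\begin{theorem}\label{classification}
For a coloured simplicial operad $O$ the following are equivalent.
\begin{enumerate}
\item $|O|$ is admissible in every simplicial monoidal model category that
satisfies the monoid axiom.
\item $|O|$ is admissible in every simplicial monoidal model category that
satisfies the diagram axiom.
\item $O$ maps to a simplicial operad $U$ with the same colours, such that each
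$U(();c)$ is a point and each $\Sigma_s$ acts freely on $U(s;c)$.
\item Each $\Sigma_s$ acts freely on $O_*(s;c)$.
\end{enumerate}
If $O$ is an operad of sets, the categories in {\rm(1)} and {\rm(2)} need not be
simplicial.
\end{theorem}

\begin{remark}
Condition (3) holds with $U=O$ for the Barratt--Eccles operad, and for the
singular complex of the little $n$-cubes operad. So the hypotheses of [SS] give
model categories of $E_n$-algebras, $1\le n\le\infty$, in the simplicial case.
They do not give model categories of commutative monoids [SS, Remark~3.6].
\end{remark}

The last two theorems show that little room is left in the hypotheses on $\C$.

\begin{theorem}\label{converse}
Suppose that $\C$ satisfies {\rm(B)}, for instance that $\C$ is pointed. Then
the following are equivalent.
\begin{enumerate}
\item The monoids in $\C$ form a model category.
\item $\C$ satisfies the module axiom.
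\item $\C$ satisfies the diagram axiom.
\item Every split operad in $\C$ is admissible.
\end{enumerate}
If the weak equivalences are also closed under transfinite composition, these
conditions are equivalent to the monoid axiom.
\end{theorem}

Examples in Section~\ref{examples} show that the last assertion fails if either
(B) or the closure under transfinite composition is omitted.

\begin{theorem}\label{none}
There are an additive, locally presentable, proper monoidal model category
$\C$ with cofibrant unit, and a commutative monoid $R$ in $\C$, with the
following property. None of the categories of $R$-modules, $R$-algebras and
monoids has a model structure whose weak equivalences are the underlying ones,
whatever the choice of fibrations.
\end{theorem}

\begin{remark}
For operads of sets, the closest earlier result is that quasi-tame polynomial
monads are admissible [BDW]. A polynomial monad $T$ is quasi-tame if the
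fundamental groupoid of its classifier $T^{T+1}$ is equivalent to a discrete
one. That result applies to the symmetric sequences of Section~\ref{examples},
which are the only category used to prove (1)$\Rightarrow$(4) in
Theorem~\ref{classification}. Hence quasi-tame monads satisfy (4).

The introduction of [BDW] conjectures that quasi-tameness is the best possible
hypothesis. For admissibility the exact hypothesis is (4), and it is strictly
weaker. For a nontrivial group $G$, consider
\[ T(A,B,C)=(G\times A,\;B,\;C\amalg(A\times B)). \]
Its operad has unary operations $G$ on the first colour, and a binary operation
$\mu$ with $\mu\circ_1g=\mu$. It comes from a non-symmetric operad, so it
satisfies (3). In $T^{T+1}$, consider $\mu$ with its first input labelled by the
algebra and its second by the free generator. This object forms a component by
itself and has automorphism group $G$, so $T$ is not quasi-tame.
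\end{remark}

\section{Examples}\label{examples}

We construct model structures with the recognition theorem [Ho2, Thm.~2.1.19].
In a locally presentable category, let $W$ be a class closed under retracts and
two-out-of-three, and let $I$ and $J$ be sets of maps. Suppose that the
$I$-injectives are exactly the $J$-injectives in $W$, and that the relative
$J$-cell complexes are $I$-cofibrations in $W$. Then $I$, $J$ and $W$ define a
cofibrantly generated model structure. The pushout product axiom may be checked
on generators [SS, Lemma~2.3].

\heading{Symmetric sequences.}
This example will detect operads that are not admissible. Let $\mathcal S$ be
the category of sequences of simplicial $\Sigma_n$-sets $X(n)$, $n\ge0$, with
\[ (X\wedge Y)(n)=\coprod_{p+q=n}\Sigma_n\times_{\Sigma_p\times\Sigma_q}
   \bigl(X(p)\times Y(q)\bigr). \]
Call a subgroup $H\subseteq\Sigma_n$ {\em moving} if no letter is fixed by all
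of $H$. A map is a weak equivalence if it induces weak equivalences
$X(n)^H\to Y(n)^H$ for all $n$ and all moving $H$.

For a map $i$ of simplicial sets, let $i_{n,H}$ be the map $\Sigma_n/H\times i$,
placed in arity $n$. Let $I$ consist of all $i_{n,H}$ with $i$ a boundary
inclusion. The $I$-cofibrations are the monomorphisms. Let $J$ consist of the
$i_{n,H}$ with $i$ a horn inclusion, together with those members of $I$ for
which $H$ is not moving.

A map is $I$-injective if it is an acyclic Kan fibration on all fixed point
sets. It is $J$-injective if it is a Kan fibration on all fixed point sets, and
an acyclic one for the subgroups that are not moving. So the $I$-injectives are
the $J$-injective weak equivalences. If $H$ is not moving, no moving subgroup
has a fixed point in $\Sigma_n/H$. Hence $J$ consists of injective weak
equivalences. Fixed points preserve filtered colimits and cobase changes of
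monomorphisms, so the recognition theorem applies.

We have $i_{p,H}\pp i'_{q,H'}=(i\pp i')_{p+q,H\times H'}$, and $H\times H'$ is
moving only if both factors are. This gives the pushout product axiom. All
objects are cofibrant, so the monoid axiom holds. Placing a simplicial set in
arity zero makes $\mathcal S$ simplicial.

\heading{Graded chain complexes.}
Let $F$ be a free resolution of $\Q$ over $\Z$, concentrated in degrees $0$ and
$1$. Let $D^n$ be the contractible complex with $\Z$ in degrees $n$ and $n-1$.
Besides the projective structure, with its usual generators $I_0$ and
$J_0=\{0\to D^n\}$, we use four cofibrantly generated model structures on
unbounded complexes of abelian groups.

In the {\em inert} structure every map is an acyclic fibration, and the
generating sets are empty. In the {\em null} structure every map is an acyclic
cofibration. Both generating sets are $\{0\to D^n,\ D^n\to0\}$, and the
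fibrations are the isomorphisms.

In the {\em rational} structure the weak equivalences are the isomorphisms on
$H_*(-)\otimes\Q$. We take $I=I_0$ and $J=J_0\cup\bigcup_{k\ge2}M_k\otimes I_0$,
where $M_k$ is the complex $k\colon\Z\to\Z$. The $J$-injectives are the
surjections whose kernel has uniquely divisible homology, and $-\otimes\Q$
takes $J$ to injective quasi-isomorphisms. So the recognition theorem applies.

In the {\em cellular} structure the weak equivalences are the maps $f$ for which
$\Hom(F,f)$ is a quasi-isomorphism. We take $I=F\otimes I_0$ and
$J=F\otimes J_0$. The $J$-injectives are the surjections, and the relative
$J$-cell complexes are chain homotopy equivalences. Again the recognition
theorem applies.

In each of the five structures, the pushout product of a cofibration with a
projective cofibration is a cofibration, and is acyclic if either factor is.
This is immediate on generators. All five are proper. In the inert and null
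cases this is trivial. In the others it follows from long exact sequences,
since cofibrations are injective and fibrations are surjective.

For $\lambda\in\{0,1\}$, consider quadruples $X=(X_1,X_t,X_e,X_{te})$ of
complexes, indexed by the monomial basis of $\Z[t,e]/(t^2-\lambda,e^2)$. We call
the index the {\em weight}. The formula
\[ (X\wedge Y)_m=\bigoplus_{m'm''=m}X_{m'}\otimes Y_{m''} \]
defines a closed symmetric monoidal structure. For $\lambda=0$ we require $X_t$
to be a complex of $\mathbb F_p$-vector spaces, for a fixed prime $p$. This
condition is preserved by products $\wedge$ and by colimits. Define model
categories $\C_1$ and $\C_0$ weight by weight:
\[
\begin{array}{c|cccc}
 & 1 & t & e & te\\ \hline
\C_1\ (\lambda=1) & \text{projective}&\text{inert}&\text{rational}&\text{cellular}\\
\C_0\ (\lambda=0) & \text{projective}&\text{inert}&\text{null}&\text{cellular}
\end{array}
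\]
There are no generating cofibrations of weight $t$, and the product of two
objects with weights in $\{e,te\}$ is zero. So the only pushout products to be
checked have a factor of weight $1$, and these were treated above. Thus $\C_0$
and $\C_1$ are additive, locally presentable, proper monoidal model categories
with cofibrant unit. We will use $\C_1$ for Theorem~\ref{none}.

\begin{proposition}
The category $\C_0$ satisfies the diagram axiom but not the monoid axiom.
\end{proposition}

\begin{proof}
Since $\C_0$ is pointed, it suffices for the first claim to check the module
axiom. Let $M\to N$ be a map of $R$-modules, and put
$M'=M\oplus(N\otimes D^0)$. The inclusion $M\to M'$ is a chain homotopy
equivalence in each weight. The surjection $D^0\to\Z$ extends the given map to
a surjection $M'\to N$, whose kernel we call $K$.

Let $K'\subseteq K$ be the submodule generated by $K_e$. It vanishes in weights
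$1$ and $t$, and $K'_e=K_e$. The complex $K'_{te}$ is a quotient of
$R_t\otimes K_e$, so it is killed by $p$. Multiplication by $p$ is a chain
homotopy equivalence of $F$, and therefore $\Hom(F,K'_{te})$ is acyclic. As
$\Hom(F,-)$ is exact, $M'\to M'/K'$ is a weak equivalence. The map $M'/K'\to N$
is surjective, and bijective in weight $e$, so it is a fibration.

For the second claim, take the acyclic cofibration $\Z\to0$ of weight $e$. Its
product with $\mathbb F_p$ in weight $t$ is the map $\Z/p\to0$ of weight $te$.
Dividing repeatedly by the elements of order $p$ exhibits $\Z/p^\infty\to0$ as a
countable composition of cobase changes of this map. It is not a weak
equivalence, because $H_0\Hom(F,\Z/p^\infty)=\Hom(\Q,\Z/p^\infty)\neq0$.
\end{proof}

So Theorems~\ref{main} and~\ref{operads} apply to $\C_0$, while [SS, Thm.~3.1]
does not.

\heading{Sets with an involution.}
Let $G=\Z/2$, and give $G$-sets the cartesian product. Call $X\to Y$ a weak
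equivalence if $X^G$ and $Y^G$ are both empty or both nonempty. Take
\[ I=\{\emptyset\to*,\ \ {*}\amalg{*}\to*\},\qquad
   J=\{*\to{*}\amalg{*},\ \ {*}\amalg{*}\to*\}. \]
The $I$-injectives are the maps that are bijective on fixed points. The
$J$-injectives are these, together with all maps whose source has no fixed
point. The recognition theorem applies. Every map between sets with trivial
action is a cofibration, and it is acyclic if its source is nonempty. This
gives the pushout product axiom. Weak equivalences are closed under transfinite
composition.

Every map is a fibration or a weak equivalence, so the module axiom holds.
However, $G\to*$ is the cobase change of $G\times({*}\amalg{*}\to*)$ along the
map $G\amalg G\to G$ given by the identity and the involution. It is not a weak
equivalence. So the monoid axiom fails, and by Lemma~\ref{compare}(4) the
diagram axiom fails too.

\heading{Pointed spaces and homology.}
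The monoid axiom also fails in a classical model category. Take pointed
compactly generated weak Hausdorff spaces with the smash product, the usual
cofibrations, and the integral homology isomorphisms as weak equivalences
([Bou]; see [Hir] for localizations of topological spaces). The K\"unneth
theorem, applied to cofibres, gives the pushout product axiom. Not all objects
are small here, but we only make negative assertions. The argument goes back to
the study of shrinking wedges in [Gr], and uses a quasimorphism as in [Ro].

Let $Y$ be a finite acyclic complex whose fundamental group $G$ has an element
$g$ with $g^2\ne1$, such as the Poincar\'e sphere with an open ball removed. Put
$A=Y\vee Y$. For a reduced word $w$ in $\pi_1A=G*G$, let $q(w)$ be the number of
syllables equal to $g$ minus the number equal to $g^{-1}$. Then
$q(w^{-1})=-q(w)$ and $|q(vw)-q(v)-q(w)|\le3$. So for each $k$, the function $q$
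is bounded on products of $k$ commutators. If $g'$ and $g''$ are the two copies
of $g$, then $q((g'g'')^n)=2n$.

Let $Z$ be the one-point compactification of the positive integers, based at
infinity. The space $A\wedge Z$ is a union of copies of $A$, and each
neighbourhood of the base point contains almost all of them. So there is a loop
which, for $n=1,2,\dots$ in turn, traverses $(g'g'')^n$ in the $n$-th copy. If
it were null-homologous, it would be a product of $k$ commutators for some $k$.
Retracting onto the $n$-th copy, the same would hold for every $(g'g'')^n$,
which is impossible. Hence $H_1(A\wedge Z)\ne0$, although $*\to A$ is an acyclic
cofibration.

The map from the free monoid on $Z$ to the free monoid on $Z\vee A$ is anodyne
and has $*\to A\wedge Z$ as a retract. So the monoids do not inherit this model
structure.

\section{Proofs}\label{proofs}

Theorems~\ref{main} and~\ref{operads} both follow from the next statement, which
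uses none of the three axioms of Section~\ref{axioms}.

\begin{proposition}\label{linearize}
Let $O$ be a split operad in $\C$ and $f\colon X\to Y$ a map of $O$-algebras.
There is a factorization $f=qw$ in $O$-algebras, with $q$ a fibration, such that
each $w_c$ is a component of an anodyne map of modules over a small
$\C$-category. For $O=\Ass$, this map of modules can be taken to be linked.
\end{proposition}

\proofof{Theorem~\ref{operads}, assuming Proposition~\ref{linearize}}
If the diagram axiom holds, the maps $w_c$ are weak equivalences by
Lemma~\ref{lifting}. A second application of that lemma shows that $O$ is
admissible. The converse holds because operads with only unary operations are
split. The last sentence of the theorem follows from Lemma~\ref{compare}(1).
\qed

\proofof{Theorem~\ref{main}, assuming Proposition~\ref{linearize}}
Part (1) is equivalent to the module axiom by Lemma~\ref{lifting}. Assume from
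now on that it holds.

For (2), we have $(R\wedge i)\pp_R(R\wedge i')=R\wedge(i\pp i')$, which gives
the pushout product axiom on generators. Every $R$-module $M$ is small, because
$\Hom_R(M,-)$ is an equalizer of $\Hom(M,-)$ and $\Hom(R\wedge M,-)$. If $A$ is
a monoid in $R$-modules, then its modules in that category are just the
$A$-modules in $\C$, with the same weak equivalences and fibrations. So the
module axiom is inherited.

For (3), we may use (2) to replace $\C$ by the category of $R$-modules, and so
assume $R=\I$. Apply Proposition~\ref{linearize} to a map of monoids. By
Lemma~\ref{compare}(2), the map $w$ is a weak equivalence. Lemma~\ref{lifting}
gives the model structure.

The assertion about cofibrations is proved as in [SS]. The filtration in the
proof of [SS, Lemma~5.2] is purely categorical. If $X\to X'$ is a cobase change
of the free monoid map on $i$, it writes $X\to X'$ as a countable composition of
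cobase changes of the maps $X^{\wedge(n+1)}\wedge i^{\pp n}$, $n\geq 1$. These are
cofibrations when $X$ is cofibrant and $i$ is a cofibration. Transfinite
induction and passage to retracts complete the proof. \qed

\proofof{Proposition~\ref{linearize}}
Fix $U$, $\varepsilon$ and $\delta$ as in Definition~\ref{split}. The idea is to
move to a monoidal category in which $X$ becomes the unit and $Y$ becomes a
commutative monoid. There we only have to factor a map out of the initial
$U$-algebra, and this can be controlled without any further axiom.

\medskip
{\em Step 1: the category $P$.} For a string $s=(c_1,\dots,c_n)$, let
$f_s\colon X_s\to Y_s$ be the map $f_{c_1}\wedge\dots\wedge f_{c_n}$. For the
empty string this is the identity of $\I$. Let $P$ be the $\C$-category whose
objects are the strings of colours, with
\[ P(s,t)=\Map(f_s,f_t). \]
The product of arrows makes $P$ a symmetric monoidal $\C$-category, with
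concatenation as the product of objects. It is the endomorphism PROP of $f$;
compare the endomorphism operad of a map in [BM, \S3]. Since $f$ is a map of
$O$-algebras, we have maps
\[ \alpha\colon O(s;c)\longrightarrow P(s,(c)) \]
which make the one-letter strings into an $O$-algebra in $P$.

Source and target define strong symmetric monoidal $\C$-functors
$\hat X,\hat Y\colon P\to\C$, with $\hat X(s)=X_s$ and $\hat Y(s)=Y_s$. The maps
$f_s$ form a monoidal transformation $\hat f\colon\hat X\to\hat Y$. Since
$\Map(\id_\I,g)=g^0$ for every arrow $g$, we have $\hat X=P((),-)$.

Let $\D$ be the category of $P$-modules with the convolution product $\otimes$
(Lemma~\ref{day}). Its unit is $\hat X$, and $\hat f$ is the unit map of the
commutative monoid $\hat Y$. The functor $\iota\colon\C\to\D$ given by
$\iota K=K\wedge\hat X$ is a strong symmetric monoidal left adjoint, so
$\iota U$ is an operad in $\D$. Through $\varepsilon$, a commutative monoid in
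$\D$ becomes an $\iota U$-algebra with the same object in every colour. In this
way $\hat f$ is a map of $\iota U$-algebras. By condition (1) of
Definition~\ref{split}, its source is the initial algebra.

\medskip
{\em Step 2: returning to $O$-algebras.} An $\iota U$-algebra $Z$ consists of
$P$-modules $Z_c$, with structure maps
\[ \theta\colon U(s;c)\wedge Z_{c_1}(t_1)\wedge\dots\wedge Z_{c_n}(t_n)
   \longrightarrow Z_c(t_1\cdots t_n) \]
that are $\C$-natural in the strings $t_i$. Put $(\Phi Z)_c=Z_c((c))$, and let
$O$ act by the composite
\begin{align*}
O(s;c)\wedge\bigwedge_i(\Phi Z)_{c_i}
&\xrightarrow{\ \delta\ }O(s;c)\wedge U(s;c)\wedge\bigwedge_iZ_{c_i}((c_i))\\
&\xrightarrow{\alpha\wedge\theta}P(s,(c))\wedge Z_c(s)\longrightarrow Z_c((c)).
\end{align*}
To see that this is an algebra structure, form the tensor product of the
symmetric monoidal $\C$-categories $P$ and $\D$. Its objects are pairs $(t,M)$,
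and its Hom objects are the products under $\wedge$ of those of the factors. The
pairs $((c),Z_c)$ form an $(O\wedge U)$-algebra in it. Evaluation
$(t,M)\mapsto M(t)$ is a lax symmetric monoidal $\C$-functor, by means of the
universal maps $M(s)\wedge N(t)\to(M\otimes N)(st)$. It therefore carries this
algebra to an $(O\wedge U)$-algebra in $\C$. The formula above is the
restriction of that algebra along $\delta$.

So $\Phi$ is a functor from $\iota U$-algebras to $O$-algebras. For $\hat X$ and
$\hat Y$, the maps $\theta$ factor through $\varepsilon$. Condition (3) of
Definition~\ref{split} then shows that $\Phi\hat X=X$, $\Phi\hat Y=Y$ and
$\Phi\hat f=f$.

\medskip
{\em Step 3: the factorization.} Let $J_P$ be the set of maps $P(s,-)\wedge j$,
where $j\in J$ and $s$ is a {\em nonempty} string. Apply the small object
argument in $\iota U$-algebras to the free maps on the members of $J_P$, in all
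colours. This is possible because objects of $\C$ are small and the functors
$Z\mapsto Z_c(s)$ preserve filtered colimits. We obtain a factorization
\[ \hat X\longrightarrow Z\longrightarrow\hat Y \]
of $\hat f$. The first map is a relative cell complex, and $Z_c(s)\to\hat Y(s)$
is a fibration for all colours $c$ and nonempty strings $s$. Applying $\Phi$
gives $f=qw$ with $q$ a fibration.

\medskip
{\em Step 4: the underlying maps of modules.} Let $\LL$ be the class of
$J_P$-cofibrations in $\D$. We show that each map $\hat X\to Z_c$ lies in $\LL$.
This is the cell induction familiar from semi-model structures [Sp], [WY]. We
give it in full, since $\D$ need not be a model category and its unit need not
be cofibrant.

Let $\PP'$ be the class of maps $g$ in $\D$ such that $g\pp l\in\LL$ for all
$l\in\LL$. For a fixed map in either variable, the condition that the pushout
product lie in $\LL$ is a left lifting property in the other variable. It can
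therefore be checked on $J_P$. The identities
\begin{align*}
(P(s,-)\wedge j)\pp(P(t,-)\wedge j')&=P(st,-)\wedge(j\pp j'),\\
\iota(g)\pp(P(s,-)\wedge j)&=P(s,-)\wedge(g\pp j)
\end{align*}
now show that $\LL\subseteq\PP'$ and $\iota(\PP)\subseteq\PP'$.

Let $\hat X=Z^0\to Z^1\to\cdots$ be the transfinite cell filtration of $Z$, with
one cell attached at each step. Let $V^\beta$ be the enveloping operad of
$Z^\beta$, so that $V^0=\iota U$. We prove by induction on $\beta$ that
\[ V^0(s;c)\longrightarrow V^\beta(s;c)\quad\text{lies in }\LL[\Sigma_s]
   \quad\text{for all $s$ and $c$.} \tag{$*$} \]
We will show that each successor step lies in $\LL[\Sigma_s]$. Limit ordinals
are then covered by (F1) and Lemma~\ref{envelope}(2).

Assume $(*)$ for $\beta$. By condition (2) of Definition~\ref{split} and (F3),
the map $\emptyset\to V^0(s;c)$ lies in $\PP'[\Sigma_s]$. Since
$\LL\subseteq\PP'$, the same holds for $\emptyset\to V^\beta(s;c)$, for all $s$
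and $c$. Suppose that $Z^{\beta+1}$ arises by attaching $l\in J_P$ in the colour
$b$. By Lemma~\ref{envelope}(4) and (F1), it suffices to show that
\[ K\otimes_{\Sigma_k}l^{\pp k}\ \in\ \LL[\Sigma_s],\qquad
   \text{where }K=V^\beta(sb^k;c)\text{ and }k\ge1. \]
Write $l^{\pp k}\colon A\to B$. This map lies in $\LL$. Let $p\colon M\to N$ be
a $\Sigma_s$-map whose underlying map is $\LL$-injective. By adjointness, a
$\Sigma_s$-equivariant lifting problem of $K\otimes_{\Sigma_k}l^{\pp k}$ against
$p$ is the same as a $(\Sigma_s\times\Sigma_k)$-equivariant lifting problem of
$\emptyset\to K$ against
\[ [B,M]\longrightarrow[B,N]\times_{[A,N]}[A,M], \]
where the brackets are the internal Hom of $\D$. This last map is
$\PP'$-injective, by the definition of $\PP'$. By (F2), the map $\emptyset\to K$
lies in $\PP'[\Sigma_s\times\Sigma_k]$. So a lift exists, and $(*)$ is proved.
For $s=()$ it says that $\hat X\to Z_c$ lies in $\LL$.

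\medskip
{\em Step 5: conclusion.} Let $P^+$ be the full subcategory of $P$ on the
nonempty strings. Restriction to $P^+$ preserves colimits and takes $J_P$ to
anodyne maps. Every map in $\LL$ is a retract of a relative $J_P$-cell complex.
So $\hat X\to Z_c$ restricts to an anodyne map of $P^+$-modules, and its
component at $(c)$ is $w_c$.

If $O=\Ass$, the objects of $P^+$ are the integers $n\ge1$. Multiplication and
insertion of units give morphisms $n\to1\to m$ in the underlying category of
$P^+$. By naturality, every map of $P^+$-modules is then linked. \qed

\proofof{Theorem~\ref{classification}}
For (4)$\Rightarrow$(3), take $U=O_*$. Next assume (3). The given map $O\to U$
has a graph $O\to O\times U$, which induces
$\delta\colon|O|\to|O|\wedge|U|$. The map from $U$ to the terminal operad
induces $\varepsilon$. A simplicial set with free $G$-action is built from cells
$G\times(\partial\Delta^k\to\Delta^k)$, and $|-|$ takes monomorphisms into
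$\PP$. So $|O|$ is split, and Theorem~\ref{operads} gives (2). If $O$ is an
operad of sets, so is $O_*$. The same argument then works in any $\C$, with a
set $S$ sent to $S\cdot\I$. Lemma~\ref{compare}(1) gives (2)$\Rightarrow$(1).

Finally, suppose that (4) fails. We show that $|O|$ is not admissible in the
category $\mathcal S$ of symmetric sequences. Some $\sigma\ne1$ in $\Sigma_s$
fixes a simplex of $O_*(s;c)$, and hence a vertex. The operad $O_*$ has a unique
nullary operation of each colour. Insert these at all inputs that $\sigma$
fixes. We obtain a vertex $u$ of some $O_*(s';c)$, where $s'$ has length
$n\ge2$, which is fixed by a permutation that fixes no letter. That permutation
generates a moving subgroup $H\subseteq\Sigma_n$.

Let $A$ be the image in $\mathcal S$ of the terminal $O$-algebra. In each colour
it is a point in arity zero. Let $D$ be the symmetric sequence consisting of a
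point in arity one. The map $\emptyset\to D$ belongs to $J$, since the trivial
subgroup of $\Sigma_1$ is not moving. Let $A'$ be the coproduct of $A$ with the
free algebra on one copy of $D$ in each colour. Then $A\to A'$ is anodyne.

By Lemma~\ref{envelope}(2) and (3), $A'$ is the free $|O_*|$-algebra on these
copies of $D$. The sequence $D^{\wedge m}$ is $\Sigma_m$, placed in arity $m$.
Therefore
\[ A'_c(n)=\coprod_{t\in\Lambda^n}O_*(t;c), \]
with its natural $\Sigma_n$-action. This has the $H$-fixed vertex $u$, whereas
$A_c(n)$ is empty. So $A\to A'$ is not a weak equivalence. \qed

\proofof{Theorem~\ref{converse}}
Lemma~\ref{compare}(3) gives (2)$\Rightarrow$(3), and Theorem~\ref{operads}
gives (3)$\Rightarrow$(4). The implication (4)$\Rightarrow$(1) holds because
$\Ass$ is split. The last assertion follows from Lemma~\ref{compare}(1) and (4).
It remains to prove (1)$\Rightarrow$(2).

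Let $h$ be an anodyne map of left $R$-modules. Then $h_+$ is anodyne as well.
Let $R'=\I\amalg R$ be the monoid obtained by adjoining a new unit, and restrict
scalars along the monoid map $R'\to R$. Restriction has the right adjoint
$N\mapsto[R,N]_{R'}$. The inclusion $R\to R'$ is an $R'$-linear section of
$R'\to R$, so $[R,N]_{R'}$ is naturally a retract of $N$ in $\C$. The right
adjoint therefore preserves fibrations, and $h_+$ is anodyne as a map of
$R'$-modules.

The forgetful functor from monoids under $R'$ to left $R'$-modules preserves
fibrations. Its left adjoint sends $M$ to the tensor algebra on the bimodule
$M\wedge R'$, whose underlying object is $\coprod_{n\ge0}M^{\wedge n}\wedge R'$.
Hence
\[ g=\coprod_{n\ge0}h_+^{\wedge n}\wedge R' \]
underlies an anodyne map of monoids. By (1), it is a weak equivalence. The
summand for $n=1$ is $h_+\amalg(h_+\wedge R)$, so $h_+$ is a summand of $g$.
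Every object of $\Ar(\C)$ maps to $h_+$, by way of $\id_*$. So $h_+$ is a
retract of $g$, and hence a weak equivalence. By (B), $h$ is a weak equivalence,
and Lemma~\ref{lifting} gives the module axiom. \qed

\proofof{Theorem~\ref{none}}
We work in the category $\C_1$ of Section~\ref{examples}. Put
\[ R=\Z[t]/(t^2-1),\qquad A=R[e]/(e^2), \]
concentrated in chain degree zero and graded by monomials. Then $A$ is an object
of each of the three categories in the theorem. Suppose that one of them has a
model structure with the underlying weak equivalences. Choose a weak equivalence
$A\to B$ with $B$ fibrant. In all three cases $B$ is a left $R$-module, so
multiplication by $t$ is an isomorphism of complexes $B_e\cong B_{te}$. Put
$H=H_0(B_e)$. The rational structure in weight $e$ gives $H\otimes\Q\cong\Q$.

For $n\ge1$, let $\theta_n\colon B\to B$ be the identity in weights $1$ and $t$,
and multiplication by $n$ in weights $e$ and $te$. This is a morphism in the
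category under consideration. It is a weak equivalence, because $n$ acts
invertibly on $H_*(-)\otimes\Q$ and on $H_*\Hom(F,-)$.

In any model category, a product of weak equivalences between fibrant objects is
a weak equivalence, by Brown's lemma. In our three categories, products are
formed in $\C_1$. Take the product of the maps $\theta_n$ over the set $S$ of
all pairs $(n,x)$ with $n\ge1$ and $x\in H$. Looking at $H_0$ in weight $e$, we
find that the map
\[ H^S\longrightarrow H^S,\qquad (y_{n,x})\longmapsto(n\,y_{n,x}), \]
has torsion cokernel. Apply this to the element whose $(n,x)$-coordinate is $x$.
We get an integer $N\ge1$ such that $NH\subseteq nH$ for all $n\geq 1$.
Replacing $n$ by $nN$ shows that $NH$ is divisible. It is nonzero, since
$H\otimes\Q\ne0$.

So there is a nonzero homomorphism $\Q\to H\cong H_0(B_{te})$. It is induced by
a chain map $F\to B_{te}$, which cannot be null-homotopic. Thus
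$H_0\Hom(F,B_{te})\ne0$. But $H_0\Hom(F,A_{te})=\Hom(\Q,\Z)=0$. So $A\to B$ is
not a weak equivalence in weight $te$, a contradiction. \qed

\appendix
\section{Convolution and enveloping operads}\label{appendix}

The two lemmas below are known, and involve no model structure. Let $\C$ be any
bicomplete closed symmetric monoidal category.

\begin{lemma}[{[Day]}]\label{day}
Let $P$ be a small symmetric monoidal $\C$-category, with product
$(s,t)\mapsto st$ and unit $()$. The $P$-modules form a bicomplete closed
symmetric monoidal $\C$-category, with product $\otimes$ and unit $P((),-)$.
Maps $M\otimes N\to L$ correspond to $\C$-natural maps
$M(s)\wedge N(t)\to L(st)$, and
\[ (K\wedge P(s,-))\otimes(K'\wedge P(t,-))\cong K\wedge K'\wedge P(st,-) \]
for objects $K,K'$ of $\C$. The commutative monoids for $\otimes$ are the lax
symmetric monoidal $\C$-functors $P\to\C$.
\end{lemma}

Let $O$ be a coloured operad in $\C$ and $A$ an $O$-algebra. The
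{\em enveloping operad} $O_A$ has the same colours as $O$ and receives a map from
$O$. Its algebras are the $O$-algebras under $A$. The entry $O_A(s;c)$ is the
quotient of
\[ \coprod_{m\ge0}\Bigl(\coprod_{t\in\Lambda^m}O(st;c)\wedge A_t\Bigr)\Big/\Sigma_m \]
by the reflexive coequalizer that identifies composition in $O$ with the action
on $A$. Parts (1)--(3) of the next lemma follow from this description and the
universal property. Part (4) is [WY, Props.~4.3.17 and~5.3.2]; see also
[Ca, Prop.~3.17].

\begin{lemma}\label{envelope}
\begin{enumerate}
\item $O_A(();c)=A_c$. If $A$ is the initial algebra, then $O_A=O$.
\item The entries of $O_A$ preserve filtered colimits in $A$. The construction
commutes with strong symmetric monoidal left adjoints.
\item The coproduct of $A$ with the free $O$-algebra on a family
$(D_c)_{c\in\Lambda}$ is the free $O_A$-algebra on that family.
\item Let $A\to A'$ be a cobase change of the free $O$-algebra map on a map $l$
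placed in the colour $b$. Then $O_A(s;c)\to O_{A'}(s;c)$ is, as a map of
$\Sigma_s$-objects, the composition of a sequence whose $k$-th map, for
$k\ge1$, is a cobase change of
\[ O_A(sb^k;c)\wedge_{\Sigma_k}l^{\pp k}. \]
\end{enumerate}
\end{lemma}

\end{document}
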